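# Rank-two BV and BFV actions for two-derivative supergravity in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider supergravity Lagrangians with standard kinetic terms in dimension $n\ge3$, with any number of supersymmetries and with matter, higher forms, gaugings and masses allowed. Assuming only invariance of the action, we prove that the theory has a Batalin–Vilkovisky (BV) action of one universal form, at most quadratic in the antifields. We then prove that this action extends to a BV–BFV theory on every compact spacetime with non-null boundary. We give a formula for the BFV charge and show that it is at most quadratic in the ghost momenta.

## 1. Introduction

Local supersymmetry usually closes only on shell, so the BV action of a supergravity is nonlinear in the antifields. Its degree in them is its *rank*. Under regularity assumptions, homological perturbation theory solves the master equation as a formal series [1]. It does not show that the series stops, or that the solution induces a boundary phase space as the BV–BFV approach to quantization requires [2]. Both questions have been treated one theory at a time.

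**Known in the bulk.** Rank-two actions are known for:

- $N=1$ in four dimensions, in second-order form [3,4] and, by Cattaneo and Fila-Robattino, in first-order form [5] (see also [6]);
- eleven dimensions, by Michishita's computer-assisted calculation [7];
- $N=1$ in ten dimensions with Yang–Mills multiplets, by Kupka, Strickland-Constable and Valach [8].

The verifications in [5,7,8] rest on Fierz identities specific to each theory. Further cases follow by dimensional reduction, or from auxiliary fields where these exist.

**Known with boundary.** Einstein–Hilbert gravity is a BV–BFV theory, while the standard Palatini–Cartan BV action is obstructed [9]. The Hamiltonian quantization of four-dimensional $N=1$ supergravity goes back to [10]. Its BV–BFV extension was the stated goal of [5]. It was obtained in [11] on cylinders, after a BV pushforward, with the BFV action given implicitly.

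**What is new.** We settle both questions for a general class of supergravities.

- **Theorem A** gives the BV action. Closure of the supersymmetry algebra is a conclusion, not a hypothesis. The theorem covers, for example, massive type IIA and gauged $N=8$ supergravity.
- **Theorem B** gives the BV–BFV extension and its charge, without assuming that spacetime is a cylinder. To my knowledge no such extension was known for any supergravity above four dimensions.

The proof of Theorem A turns dimensional analysis into an exact argument. The bosonic ghosts escape power counting, so we first remove them from the master equation. After that, no expression of the right dimension can appear beyond antifield number two.

**Scope.** The results are classical. They exclude chiral forms (hence type IIB), gauge fields without kinetic terms, and null boundaries. Gauge bundles are taken to be trivial.

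## 2. Setting and results

### Conventions

Let $M$ be an oriented spin manifold of dimension $n\ge3$. Signs follow the Koszul rule for total parity. Until Section 6, a functional is a local density modulo total derivatives.

Each field or ghost $z$ has an antifield $z^*$ of ghost number $-1-\operatorname{gh}z$, with $(z^*,z)=1$. For a local vector field $v$ on fields and ghosts, put $\langle v\rangle=\int v(z)z^*$. Then $(\langle v\rangle,\cdot)$ is the cotangent lift of $v$, and $(\langle v\rangle,\langle w\rangle)=\langle[v,w]\rangle$.

All masses and gauge couplings are multiplied by a parameter $m$, set to $1$ at the end.

### Fields

We describe the gauge fields by a differential graded Lie algebra, following [12]. Let $\mathfrak g=\mathfrak g_0\oplus\dots\oplus\mathfrak g_{1-n}$ be finite-dimensional, with differential $\Theta$ of degree $1$. Give $\mathfrak h=\Omega(M)\otimes\mathfrak g$ the total grading and the differential $D=d+m\Theta$. Let $\mathfrak L$ be its semidirect extension by the contractions $\iota_v$ (degree $-1$) and the Lie derivatives $L_v=D\iota_v$.

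The gauge fields are $A=\sum_{r\ge1}A_r$, with $A_r\in\Omega^r\otimes\mathfrak g_{-r}$. Put
$$V=e^A,\qquad F=V^{-1}DV=T(A)DA,\qquad T(A)=\frac{1-e^{-\operatorname{ad}A}}{\operatorname{ad}A}.$$
All Lie series in this paper terminate.

The other fields are a Lorentzian metric $g$, scalars $\phi$ valued in a manifold with a $\mathfrak g_0$-action, gravitini $\psi_\mu$, and spin-$\frac12$ fields $\lambda$. The fermions take values in $\mathfrak g_0$-equivariant bundles $\mathbb S,\mathbb S'$ of real spinor representations over the scalar manifold, with invariant connections. The supersymmetry ghost $\epsilon$ is a commuting $\mathbb S$-valued spinor of ghost number $1$. Write
$$b=(g,\phi,A),\qquad \chi=(\psi,\lambda),\qquad \Phi=(b,\chi).$$

As in [8], we divide out local Lorentz transformations. A *chart* consists of coordinates on $M$ and on the scalar manifold, trivializations of $\mathbb S,\mathbb S'$, and a smooth local choice of coframe $e=e(g)$. In a chart, every transformation includes the Lorentz rotation that restores $e=e(g)$.

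An element $Y\in\mathfrak L^0$ has a vector part $L_v$ and a component $Y_0\in\Omega^0\otimes\mathfrak g_0$. It acts on $V$ by
$$Y\cdot V=YV-V(L_v+Y_0),$$
and on $g,\phi,\chi,\epsilon$ by $L_v+Y_0$. The *gauge transformations* are the elements $Y=D\Lambda$ with $\Lambda\in\mathfrak L^{-1}$; they include diffeomorphisms. For these, $Y\cdot F=L_vF+[Y_0,F]-dY_0$. So the one-form $F_1$ is a connection, and the higher components $F_{r+1}$ are covariant. The derivative $\nabla$ uses $F_1$, the Levi-Civita connection, and the connections on $\mathbb S,\mathbb S'$.

**Definition.** A *two-derivative supergravity* is an action $S_0=\int L$ with the following two properties.

**(S1)** $S_0$ is gauge invariant, and
$$L=\sqrt{|g|}\Big(R-\tfrac12\mathcal N_0(\nabla\phi,\nabla\phi)-\tfrac12\sum_{r\ge1}\mathcal N_r(F_{r+1},F_{r+1})-\bar\psi_\mu\gamma^{\mu\nu\rho}\nabla_\nu\psi_\rho-\bar\lambda\gamma^\mu\nabla_\mu\lambda+L_{\rm int}\Big)+L_{\rm top}.$$
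Here:

- The symmetric forms $\mathcal N_r(\phi)$ are nondegenerate.
- The bars are nondegenerate pairings making the fermion kinetic operators graded self-adjoint.
- $L_{\rm int}$ consists of terms $\chi^2F_{r+1}$, $\chi^2\nabla\phi$, $m\chi^2$, $\chi^4$ and $m^2$, with coefficients depending on $g,\phi$.
- $L_{\rm top}$ consists of wedge products of $A,dA,d\phi$, of total degree two in $(d,m)$, with coefficients depending on $\phi$.

**(S2)** There is an odd vector field $\sigma$ on $(\Phi,\epsilon)$ that commutes with gauge transformations and satisfies $\sigma S_0=0$. In a chart it has the form
$$\sigma b=B\chi,\qquad \sigma\psi=\nabla\epsilon+J\epsilon,\qquad \sigma\lambda=J'\epsilon,\qquad \sigma\epsilon=\tau_0\chi .$$
Here $B$ is linear in $\epsilon$, $\tau_0$ is quadratic in $\epsilon$, and $J,J'$ are linear in $F_{r+1},\nabla\phi,m,\chi^2$. All coefficients are functions of $b$.

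Condition (S2) is ordinary local supersymmetry, with covariant expressions for $\sigma e$, $\sigma\phi$, $V^{-1}\sigma V$ and $\sigma\chi$. The term $\sigma\epsilon$ is not extra data: hold $\epsilon$ covariantly fixed in the vielbein formalism, and $\tau_0\chi$ is the compensating rotation. Nothing is assumed about $\sigma^2$.

**Examples.** In Einstein frame with diagonal fermion kinetic terms, the following standard Lagrangians have this form. Their supersymmetry is taken from the literature [13].

| Theory | $\mathfrak g$ |
|---|---|
| Eleven dimensions | $\mathfrak g_{-3}=\mathbb R$ |
| Type IIA | generators $t_1,t_2,t_3$ of degrees $-1,-2,-3$, with $[t_1,t_2]=t_3$; in the massive case $\Theta t_2=t_1$ |
| Four dimensions: $SO(8)$-gauged $N=8$, matter-coupled $N=1$ | $\Theta:\mathfrak g_{-1}\xrightarrow{\sim}\mathfrak g_0$ |
| Ten dimensions: $N=1$ with Yang–Mills | as in the previous row, plus $\mathfrak g_{-2}=\mathbb R$, with the invariant form as bracket on $\mathfrak g_{-1}$ |

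### Ghosts and statements

The ghosts of the bosonic symmetries are $C=\sum_{k\ge1}C_k$, where $C_k\in\mathfrak L^{-k}$ has ghost number $k$. Put $U=e^C$ and $X=DC_1$. Define vector fields $s$ and $r_\Lambda$, for $\Lambda\in\mathfrak L^{<0}$, by
$$sU=XU-DU,\qquad s\Phi=X\cdot\Phi,\qquad s\epsilon=X\cdot\epsilon,\qquad r_\Lambda U=\Lambda U,\tag{1}$$
and $r_\Lambda\Phi=r_\Lambda\epsilon=0$. The first formula makes sense because $X-DU\,U^{-1}\in\mathfrak L^{<0}$. It is a group form of the derived brackets of [14].

**Theorem A.** *For every two-derivative supergravity there are unique derivative-free expressions $K\in\mathfrak L^{-1}$, $\tau$ and $\Xi=\Xi^{T}$, quadratic in $\epsilon$ with coefficients depending on $b$, such that*
$$S=S_0+\langle s+\hat\sigma+r_K\rangle+\tfrac12\int\chi^*\,\Xi\,\chi^*\tag{2}$$
*satisfies $(S,S)=0$. Here $\hat\sigma\Phi=\sigma\Phi$ and $\hat\sigma\epsilon=\tau\chi$.*

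*The solution is proper: its Koszul–Tate differential is acyclic in positive antifield number. The coefficients are determined by the linear equations (8), which involve no masses, potentials or higher-fermion terms.*

Let $Q=(S,\cdot)$ and let $\varpi$ be the BV symplectic form. On a manifold with boundary, $Q$ is defined by the same local formulas, and $\iota_Q\varpi$ is the Euler–Lagrange form.

**Theorem B.** *Let $M$ be compact with boundary $\Sigma$, and restrict to metrics for which $\Sigma$ is nowhere null.*

1. *After adding a boundary term to $S$, the theory is a BV–BFV theory. That is, there are an exact symplectic space of fields $(\mathcal F^\partial,\delta\alpha)$ on $\Sigma$, a surjective submersion $\Pi$ onto it, and a local functional $S^\partial$ of ghost number $1$, with*
$$\delta S=\iota_Q\varpi+\Pi^*\alpha,\qquad \Pi_*Q=\{S^\partial,\cdot\},\qquad \{S^\partial,S^\partial\}=0 .$$
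2. *$S^\partial$ is given by (12). It is at most quadratic in the ghost momenta.*
3. *Its Koszul–Tate differential resolves the algebra of local functions on the constraint surface.*

## 3. Removing the bosonic ghosts

Put $\mu(\Lambda)=\langle r_\Lambda\rangle$, and let $\mu_k$ be the density dual to $\mathfrak L^{-k}$. The change of variables $(C,C^*)\mapsto(C,\mu)$ is derivative-free and unipotent.

Let $\mathcal C$ consist of the local functions, or functionals, of $\Phi,\epsilon,\Phi^*,\epsilon^*,\mu$ alone. It is closed under the antibracket, since $[r_\Lambda,r_{\Lambda'}]=\pm r_{[\Lambda,\Lambda']}$.

Extend a gauge transformation $Y$ to the ghosts by $Y\cdot U=[Y,U]$, and to the antifields by cotangent lift. It commutes with $s$ because $DY=0$. It preserves $\mathcal C$, with $Y\cdot\mu(\Lambda)=-\mu([Y,\Lambda])$.

Let $s_0$ be the derivation of $\mathcal C$ that kills $\Phi,\epsilon,\Phi^*,\epsilon^*$ and, for even $\Lambda$, satisfies
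$$s_0\,\mu(\Lambda)=\mu\big((D\Lambda)^{<0}\big)-\int(D\Lambda_1\cdot\Phi)\Phi^*-\int(D\Lambda_1\cdot\epsilon)\epsilon^* .\tag{3}$$
Here $\Lambda_1$ is the component in $\mathfrak L^{-1}$.

**Lemma 1.** *We have $s^2=0$. If $W\in\mathcal C$ is an even gauge-invariant functional, then*
$$\mathcal O(W):=\tfrac12\big(\langle s\rangle+W,\langle s\rangle+W\big)=s_0W+\tfrac12(W,W).$$
*In particular $\mathcal O(W)\in\mathcal C$. It satisfies*
$$s_0\mathcal O(W)+(W,\mathcal O(W))=0.\tag{4}$$

*Proof.* Apply $s+D$ to $(s+D)U=XU$. Since $DX=0$,
$$(s^2U)U^{-1}=sX-\tfrac12[X,X].$$
The left side lies in $\mathfrak L^{<0}$ and the right side in $\mathfrak L^0$, so both vanish. The identity $sX=\frac12[X,X]$ then gives $s^2\Phi=s^2\epsilon=0$.

Next, $r_\Lambda X=D\Lambda_1$. Hence (1) gives
$$[s,r_\Lambda]U=\big(-[X,\Lambda]+(D\Lambda)^{<0}\big)U,$$
while on $(\Phi,\epsilon)$ the commutator acts as $-D\Lambda_1$. Therefore $(\langle s\rangle,\mu(\Lambda))=X\cdot\mu(\Lambda)+s_0\mu(\Lambda)$. On the other generators of $\mathcal C$, the operator $(\langle s\rangle,\cdot)$ acts as $X$. So on $\mathcal C$,
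$$(\langle s\rangle,W)=X\cdot W+s_0W.$$
For invariant $W$ the first term vanishes, which proves the formula for $\mathcal O(W)$. Equation (4) is the Jacobi identity $(\langle s\rangle+W,\mathcal O(W))=0$ evaluated at $C=0$. ∎

## 4. Weights and the Koszul–Tate complex

Give each derivative and each factor of $m$ weight $1$, give $C$ weight $0$, and set:

| | $b$ | $\chi$ | $\epsilon$ | $b^*$ | $\chi^*$ | $\epsilon^*$ | $\mu_k$ |
|---|---|---|---|---|---|---|---|
| weight | $0$ | $\frac12$ | $\frac12$ | $1$ | $\frac12$ | $\frac12$ | $1$ |
| antifield number | $0$ | $0$ | $0$ | $1$ | $1$ | $2$ | $k+1$ |

The antibracket has weight $-1$. The functionals $S_0$, $\langle s\rangle$ and $\langle\sigma\rangle$ have weight $2$. On $\mathcal C$, ghost number equals degree in $\epsilon$ minus antifield number.

We work in a chart. The *generators* are $m$ and all jet variables of positive weight. Elements of $\mathcal C$ are polynomials in the generators, with coefficients smooth in $b$.

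**Lemma 2.** *Consider elements of $\mathcal C$ of weight $2$ and ghost number $0$. Those of antifield number at least $3$ vanish. Those of antifield number $2$ are derivative-free combinations of*
$$\epsilon\epsilon\,\mu_1,\qquad \epsilon\epsilon\,\chi\,\epsilon^*,\qquad \epsilon\epsilon\,\chi^*\chi^* .$$

*Proof.* A monomial of antifield number $k$ contains $k$ factors of $\epsilon$. This leaves weight at most $2-k/2$ for the rest. For $k\ge4$ no antifield fits. For $k=3$ only one $\chi^*$ or one $\epsilon^*$ fits, and its antifield number is less than $3$. For $k=2$ the table gives the stated list. ∎

Let $\mathcal C_{\ge k}$ be the part of antifield number at least $k$. At fixed ghost number this is the filtration by powers of $\epsilon$. It is therefore preserved by gauge transformations and changes of chart.

Put $W_1=S_0+\langle\sigma\rangle$. The antibracket on $\mathcal C$ lowers total antifield number by at most $2$. So for $W\in W_1+\mathcal C_{\ge2}$,
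$$s_0+(W,\cdot)=\mathsf k+(\text{terms that do not lower antifield number}),\tag{5}$$
where $\mathsf k$ lowers antifield number by one and is independent of $W$.

This $\mathsf k$ is the Koszul–Tate differential. It kills $\Phi$ and $\epsilon$. Up to signs, it sends $\Phi^*$ to $\delta S_0/\delta\Phi$ and $\epsilon^*$ to $\frac{\delta}{\delta\epsilon}\int(\sigma\Phi)\Phi^*$. On $\mu$ it is (3) without the last term. None of these expressions contains $\epsilon$. The invariances of $S_0$, together with $D^2=0$, give $\mathsf k^2=0$.

**Lemma 3.** *On local functions in $\mathcal C$, the differential $\mathsf k$ is exact in positive antifield number.*

*Proof.* Write $\mathsf k=\mathsf k_{\rm lin}+\dots$, where $\mathsf k_{\rm lin}$ preserves polynomial degree in the generators and the remainder raises it.

Fix $b$ and replace $\partial_\mu$ by a variable $p_\mu$. Up to signs, $\mathsf k_{\rm lin}$ acts on the jets of the antifields by two complexes of vector-valued polynomials in $p$:
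$$\cdots\xrightarrow{p\wedge}\mathfrak L^{-2}\xrightarrow{p\wedge}\mathfrak L^{-1}\xrightarrow{\mathcal R(p)}T_b\xrightarrow{\mathcal P(p)}T_b^*,\qquad 0\to\mathbb S\xrightarrow{p}T_\chi\xrightarrow{\mathcal D(p)}T_\chi^* .$$
Here $T_b,T_\chi$ are the spaces of pointwise variations, and $\mathcal R$ is the symbol of $\Lambda\mapsto D\Lambda\cdot b$. The maps $\mathcal P,\mathcal D$ are the principal symbols of the field equations. The term $L_{\rm top}$ does not contribute to $\mathcal P$: since $d^2=0$, its Euler–Lagrange expressions have no second derivatives.

Describe variations of $A$ by $a=V^{-1}\delta V$, and conjugate $\mathfrak L^{<0}$ by $V^{-1}$. This conjugation commutes with $p\wedge$. Then $\mathcal R(p)$ sends $\iota_v+l$, with $l\in\mathfrak h^{-1}$, to
$$\delta g_{\mu\nu}=p_\mu v_\nu+p_\nu v_\mu,\qquad \delta\phi=0,\qquad a=p\wedge l.$$
The complexes now split into those of free fields. We check exactness everywhere except at the right ends. We use the exactness of the Koszul differential $p\wedge$ on polynomial $j$-forms for $j<n$.

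- *Scalars and spin $\frac12$.* Multiplication by $p^2$ or by $\gamma^\mu p_\mu$ is injective.
- *Forms.* If $\iota_p(p\wedge a)=0$, then $p^2\,p\wedge a=0$, so $p\wedge a=0$. Koszul exactness does the rest.
- *Gravitini.* Suppose $\gamma^{\mu\nu\rho}p_\nu y_\rho=0$. Where $p^2\ne0$, the components orthogonal to $p$ satisfy $\gamma^{ab}y_b=0$. Contracting with $\gamma_a$ gives $(n-2)\gamma^by_b=0$. Then $y^a=\gamma^a\gamma^by_b-\gamma^{ab}y_b=0$. So $p\wedge y=0$ identically, and $y$ is $p$ times a polynomial.
- *Metric.* If the linearized Einstein tensor of $y$ vanishes, so does its linearized Ricci tensor. This says that $y_{\mu\nu}=p_\mu v_\nu+p_\nu v_\mu$, where $p^2v_\mu=p^\nu y_{\mu\nu}-\frac12p_\mu\operatorname{tr}y$. Also $2p_\mu v_\mu=y_{\mu\mu}$, with no sum. Since $p_\mu$ and $p^2$ are coprime, $v$ is polynomial. The last identity also shows that $y$ determines $v$.

Now let $b$ vary. At each fixed value of weight plus antifield number, the generators form a bounded complex of finite-rank vector bundles. It is fibrewise exact in positive degree, so its maps have constant rank and it splits smoothly. The generators can thus be arranged into pairs $(w,\mathsf k_{\rm lin}w)$ and closed generators of antifield number zero. Hence $\mathsf k_{\rm lin}$ is exact on polynomials of positive antifield number.

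Finally, take a $\mathsf k$-cycle of fixed weight and positive antifield number. Its part of lowest polynomial degree is $\mathsf k_{\rm lin}f$ for some $f$. Subtract $\mathsf kf$ and repeat. The process stops because polynomial degree is at most twice the weight. ∎

**Lemma 4.** *Let $Z\in\mathcal C$ be a homogeneous functional of positive antifield number and of degree $j>0$ in $\epsilon$, with $\mathsf kZ=0$.*

1. *$Z$ is $\mathsf k$-exact.*
2. *If $Z$ has a derivative-free density, then $Z=0$. This remains true if the coefficients depend explicitly on the point of $M$.*

*Proof.* (1) Since $\mathsf k$ commutes with $\delta/\delta\epsilon$, Lemma 3 gives $\delta Z/\delta\epsilon=\mathsf kf$. By Euler's formula, $Z=\mathsf k\big(j^{-1}\int\epsilon f\big)$.

(2) Let $z$ be the density. Then $\mathsf kz$ is a total derivative, has degree $j$ in $\epsilon$, and contains no derivative of $\epsilon$. Applying $\epsilon\,\delta/\delta\epsilon$ shows that $\mathsf kz=0$.

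The lowest-degree part $z_0$ of $z$ therefore satisfies
$$\sum_w(\mathsf k_{\rm lin}w)\,\frac{\partial z_0}{\partial w}=0,$$
summed over the undifferentiated antifields $w$. The $\mathsf k_{\rm lin}w$ are linear forms in differentiated variables. They are linearly independent: by the proof of Lemma 3, a linear combination of the $w$ killed by $\mathsf k_{\rm lin}$ lies in its image, which contains only differentiated variables. So every $\partial z_0/\partial w$ vanishes, and $z_0=0$. ∎

## 5. Proof of Theorem A

**Step 1: the quadratic correction.** By (S1) and (S2), $W_1$ is gauge invariant and $\mathcal O(W_1)=\langle\sigma^2\rangle\in\mathcal C_{\ge1}$. By (4) and (5), its part of antifield number $1$ is $\mathsf k$-closed. Lemma 4(1) gives, in each chart, a functional $W_2$ of weight $2$, ghost number $0$ and antifield number $2$, such that
$$\mathcal O(W_1)+s_0W_2+(W_1,W_2)\in\mathcal C_{\ge2}.\tag{6}$$
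By Lemma 2, $\langle s\rangle+W_1+W_2$ has the form (2).

Condition (6) is necessary for the master equation, as one sees by setting $C=0$. By Lemma 4(2) it has only one derivative-free solution of antifield number $2$. This proves uniqueness. It also shows that the local solutions agree on overlaps of charts.

**Step 2: invariance.** Let $Y$ be a gauge transformation with vector part $L_v$. On each of $b,\chi,\epsilon,\chi^*,\epsilon^*,\mu_1$, it acts by $v^\mu\partial_\mu$ plus terms with no derivatives of these variables. After discarding a total derivative, $Y\cdot W_2$ is therefore derivative-free of antifield number $2$.

Applying $Y$ to (6) gives $\mathsf k(Y\cdot W_2)=0$. Lemma 4(2) gives $Y\cdot W_2=0$.

**Step 3: all higher orders.** Lemma 1 now applies to $W=W_1+W_2$. The functional $\mathcal O(W)\in\mathcal C$ has weight $3$ and ghost number $1$. It lies in $\mathcal C_{\ge2}$, by (6) and because $(W_2,W_2)\in\mathcal C_{\ge2}$.

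Suppose it is nonzero, and let $Z$ be its part of lowest antifield number. Then $\mathsf kZ=0$ by (4) and (5). By Lemma 4(1), $Z=\mathsf kZ'$, where $Z'$ has weight $2$, ghost number $0$ and antifield number at least $3$. Lemma 2 forces $Z'=0$, a contradiction. Hence $(S,S)=0$. Properness is Lemma 3.

**Step 4: the coefficients.** Evaluate $Q^2\Phi=0$ at $C=0$ and zero antifields. There $QX=-DK$, and we obtain the supersymmetry algebra:
$$\hat\sigma^2b=DK\cdot b,\qquad \hat\sigma^2\chi=DK\cdot\chi-\Xi\,\frac{\delta S_0}{\delta\chi}.\tag{7}$$
Variational derivatives are taken from the left.

Let $\iota_v$ be the vector part of $K$. Write $\sigma\chi=(d\epsilon,0)+\Gamma(\partial)b+\dots$, omitting terms without derivatives. Compare the coefficients of $\partial\epsilon$ in the first equation of (7), and of $\partial\chi$ in the second. For all $p$, $\epsilon_1$ and $\chi$,
$$\mathcal R(p)\,\frac{\partial K}{\partial\epsilon}\epsilon_1=B(p\,\epsilon_1,0),\qquad \Xi\,\mathcal D(p)\chi+(p\,\tau\chi,0)=\big(v\cdot p-\Gamma(p)B\big)\chi .\tag{8}$$

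The first equation determines $K$. For $p^2\neq0$, the image of $\mathcal D(p)$ is the annihilator of $p\otimes\mathbb S$. For covectors $a,a'$ in that image, the second equation gives
$$a\,\Xi\,a'=a\,\big(v\cdot p-\Gamma(p)B\big)\,\mathcal D(p)^{-1}a',$$
with any choice of preimage. This yields every entry of $\Xi$: given two frame indices of $\psi^*$, take $p$ along a third frame direction. The second equation of (8) then determines $\tau$. ∎

The higher Fierz identities that enter case-by-case proofs now follow from invariance of the action. The next corollary lists some of them.

**Corollary.** *In every two-derivative supergravity, $[K,K]=0$ and $B\,\Xi=0$. Suppose $(b,\epsilon)$ satisfies the Killing spinor equation $\sigma\chi|_{\chi=0}=0$. Then $DK\cdot b=0$ and $DK\cdot\epsilon=0$. If also $b$ solves the field equations and $K=0$, then $(b,\epsilon)$ is a zero of $Q$, that is, a twisting background in the sense of [15].*

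*Proof.* At $C=0$, the $\mathfrak L^{-2}$ component of $Q^2U$ is $-\frac12[K,K]$. The term of $Q^2b$ linear in $\chi^*$ is $B\,\Xi\chi^*$. The next two identities are $Q^2b=Q^2\epsilon=0$ with $\chi$, $C$ and the antifields set to zero. The last claim is read off from (2). ∎

**A check.** For ten-dimensional $N=1$ supergravity, expanding (1) and (2) gives
$$QC_1=-DC_2+\tfrac12[X,C_1]+K,\qquad QC_2=\tfrac12[X,C_2]-\tfrac1{12}[C_1,[X,C_1]]-\tfrac12[C_1,K].$$
Set $C_1=\xi$ and $C_2=-f$, and identify the bracket on $\mathfrak L^{-1}$ with minus the Courant pairing. These are then the $\xi^*$ and $f^*$ terms of [8].

## 6. Proof of Theorem B

### Step 1: adapted variables

Choose an outward collar coordinate $t$, and write a dot for $\partial_t$. Near $\Sigma$,
$$g=\pm N^2dt^2+h_{ij}(dx^i+N^idt)(dx^j+N^jdt),\qquad N>0.$$
Use the coframe $e^\perp=N\,dt$, $e^a=\bar e^a_i(h)(dx^i+N^idt)$.

Write the vector part of $C_1$ as $-\iota_\xi$, with $\xi$ odd. Then the vector part of $X$ is $L_\xi$, and $s\xi=\xi^\mu\partial_\mu\xi$. Define
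$$\eta^\perp=N\xi^t,\qquad \eta^i=\xi^i+N^i\xi^t,\qquad \psi_n=\psi_t-N^i\psi_i,\qquad \epsilon'=\epsilon+\xi^t\psi_n .$$

Combine the forms with their ghosts by setting
$$e^{\mathcal A}=U^{-1}Ve^{-\iota_\xi}.$$
Then $\mathcal A=\sum_{k\ge0}\mathcal A_k$, where $\mathcal A_k\in\mathfrak h^{-k}$ has ghost number $k$ and $\mathcal A_0=A$. Split $\mathcal A=\mathcal A_\parallel+dt\,\mathcal A_t$. The following are coordinates on the fields and ghosts, related to the old ones without derivatives:
$$q=(h,\phi,A_\parallel),\qquad \zeta=(\psi_i,\lambda),$$
$$u=(N,N^i,\psi_n,\mathcal A_{k-1,t}),\qquad c=(\eta^\perp,\eta^i,\epsilon',\mathcal A_{k,\parallel})\qquad(k\ge1).$$
The entries of $u$ and $c$ correspond in the order shown. From now on we use the antifields conjugate to these coordinates.

Put $Q_0=s+\hat\sigma+r_K$. Its components are affine in first derivatives. Write $f\equiv f'$ if $f-f'$ contains no $t$-derivative other than $\dot q$.

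**Lemma 5.** $\quad Q_0q\equiv0,\qquad Q_0\zeta\equiv\xi^t\dot\zeta,\qquad Q_0u\equiv\dot c,\qquad Q_0c\equiv0.$

*Proof.* We have $de\equiv0$, $d\phi\equiv0$ and $dA\equiv0$. So the only contribution of $\hat\sigma+r_K$ is the term $\dot\epsilon$ in $\sigma\psi_t$.

The compensating Lorentz rotation $\ell$ in $se=L_\xi e+\ell e$ is determined by the tangential components of this equation, so $\ell\equiv0$. The component $X_0$ contains no derivatives. This proves the claims for $h$, $\phi$ and $\zeta$.

The $t$-component of the same equation gives $Q_0e_t\equiv\partial_t(\xi^\mu e_\mu)$. Since $\xi^\mu e^\perp_\mu=\eta^\perp$ and $\xi^\mu e^a_\mu=\bar e^a_i\eta^i$, we get $Q_0N\equiv\dot\eta^\perp$ and $Q_0N^i\equiv\dot\eta^i$. Hence
$$Q_0\psi_n\equiv\partial_t(\epsilon+\xi^t\psi_t)+\dot\xi^i\psi_i-\dot\eta^i\psi_i-N^i\xi^t\dot\psi_i=\dot\epsilon'.$$

Each of $\eta^\perp,\eta^i,\epsilon'$ has the form $c=a+\xi^tu$, with $a=0,\xi^i,\epsilon$ respectively. In each case $Q_0a\equiv\xi^t\dot a$. Since $(\xi^t)^2=0$,
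$$Q_0c\equiv\xi^t\dot a+\xi^t\dot\xi^tu-\xi^t\dot c=0 .$$

For the forms, use the three identities
$$(s+D)U=XU,\qquad (s+D)e^{-\iota_\xi}=L_\xi e^{-\iota_\xi},\qquad (s+D)V=XV+V(F-L_\xi-X_0).$$
The second is the image of the first in $\mathfrak L/\mathfrak h$. Together they give a version of the horizontality formula of [16]:
$$e^{-\mathcal A}(s+D)e^{\mathcal A}=e^{\iota_\xi}F-X_0.$$
Equivalently,
$$s\mathcal A=-D\mathcal A+T(\mathcal A)^{-1}\big(e^{\iota_\xi}F-X_0\big).\tag{9}$$
Since $F\equiv0$, we obtain $Q_0\mathcal A_\parallel\equiv0$ and $Q_0\mathcal A_t\equiv\dot{\mathcal A}_\parallel$. ∎

### Step 2: the boundary one-form

The density of $S$ is $L+(Q_0z)z^*+\frac12\chi^*\Xi\chi^*$.

In $L$, the $t$-derivatives of the fermions appear as $\frac12\kappa(\zeta,\dot\zeta)$. The symmetric form $\kappa$ is built from $\sqrt{|h|}\gamma^{i\perp j}$ and $\sqrt{|h|}\gamma^\perp$, so it depends only on $h$ and $\phi$. It is nondegenerate, by the gravitino calculation in Lemma 3 with $p=dt$.

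Add the Gibbons–Hawking–York term to $S$. The boundary variation of the Einstein–Hilbert term is then $\delta h_{ij}$ times the ADM momentum. We write one-forms by their values on even variations. By Lemma 5, the boundary term of $\delta S$ is the integral over $\Sigma$ of
$$\theta=\delta q\,\pi_0+\delta c\,u^*+\tfrac12\kappa(\zeta,\delta\zeta)+\kappa(\beta,\delta\zeta),$$
where $\beta=\eta^\perp\rho$ and $\rho=N^{-1}\kappa^{-1}\zeta^*$. The momentum $\pi_0$ has the form
$$\pi_0=\mathcal G\dot q+(\text{terms without }t\text{-derivatives, affine in the antifields}).\tag{10}$$

The matrix $\mathcal G(b)$ is invertible. Up to nonzero factors, its blocks are the DeWitt metric, $\mathcal N_0$, and $\bigoplus_r\mathcal N_r$ pulled back by the unipotent map $T(A_\parallel)$. The DeWitt metric is nondegenerate for $n\ge3$. All other terms of the density, including $L_{\rm top}$, are at most linear in $\dot q$.

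Now put $\zeta'=\zeta+\beta$. Both $\zeta$ and $\beta$ are odd, so
$$\tfrac12\kappa(\zeta',\delta\zeta')=\tfrac12\kappa(\zeta,\delta\zeta)+\kappa(\beta,\delta\zeta)+\tfrac12\delta\big(\kappa(\zeta,\beta)\big)-\tfrac12(\delta\kappa)(\zeta,\beta)+\tfrac12\kappa(\beta,\delta\beta).$$
Because $(\eta^\perp)^2=0$, we have $\kappa(\beta,\delta\beta)=\eta^\perp\delta\eta^\perp\,\kappa(\rho,\rho)$. Thus $\delta\rho$ drops out, and the last two terms can be absorbed into the momenta of $q$ and $\eta^\perp$.

Accordingly, add $\frac12\int_\Sigma\kappa(\zeta,\beta)$ to $S$, and define
$$\pi=\pi_0+\tfrac12\frac{\partial\kappa}{\partial q}(\zeta,\beta),\qquad P_\perp=N^*+\tfrac12\eta^\perp\kappa(\rho,\rho).$$
For the other entries of $u$, set $P=u^*$. The boundary one-form becomes
$$\alpha=\int_\Sigma\Big(\delta q\,\pi+\delta c\,P+\tfrac12\kappa(\zeta',\delta\zeta')\Big).\tag{11}$$

Let $\Pi$ send a bulk configuration to $(q,\pi,c,P,\zeta')|_\Sigma$. The variables $q,c,\zeta'$ and the form $\alpha$ do not depend on the adapted chart. Consequently $\pi$ and $P$ transform by derivative-free formulas in the boundary variables. These variables are therefore the sections of a graded bundle over $\Sigma$. Let $\mathcal F^\partial$ be the open set of sections whose $h$ and $\phi$ extend to bulk fields.

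Hold $u$ and the remaining antifields fixed. Then $(q,\dot q,c,u^*,\zeta)\mapsto(q,\pi,c,P,\zeta')$ is invertible: solve for $\zeta$, then $u^*$, then $\dot q$. So the boundary variables are part of a coordinate system on the jets along $\Sigma$, and the remaining coordinates range over a convex set. In particular, $\Pi$ is a surjective submersion.

A local $q$-dependent linear change of $\zeta'$ makes $\kappa$ constant, at the cost of a shift of $\pi$. Hence $\delta\alpha$ has Darboux form and is symplectic. By construction, $\delta S=\iota_Q\varpi+\Pi^*\alpha$.

### Step 3: the charge

The descent of $Q$ follows [2]. Applying $\delta$ to the last equation gives $L_Q\varpi=\pm\Pi^*\delta\alpha$. Since $Q^2=0$, it follows that $L_Q\Pi^*\delta\alpha=0$.

So $Q$ preserves the kernel of $\Pi^*\delta\alpha$, which is the vertical distribution of $\Pi$. The $Q$-variations of the boundary variables are therefore independent of the remaining jet coordinates. They define a local symplectic vector field $Q^\partial$ with square zero.

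Since $Q^\partial$ has ghost number $1$, it has a unique Hamiltonian $S^\partial$ of ghost number $1$. It is $\pm\iota_{\mathsf E}\iota_{Q^\partial}\delta\alpha$, where $\mathsf E$ is the ghost-number vector field [17]. The bracket $\{S^\partial,S^\partial\}$ is locally constant of ghost number $2$, so it vanishes. This proves part 1.

Normalize the bracket by $\{\int fP,c\}=f$. We may compute $Q^\partial$ on the section of $\Pi$ given by
$$N=1,\qquad N^i=\psi_n=\mathcal A_t=0,\qquad q^*=c^*=\zeta^*=0.$$
On this section $u^*=P$ and $\zeta=\zeta'$. By (10), $\dot q$ is affine in $P$.

By (2) and Lemma 5, $Qc$ is jointly affine in $\dot q$ and the antifields, and contains no other $t$-derivative. Hence
$$Q^\partial c=(Qc)_0+(Qc)_1,$$
with terms of degree $0$ and $1$ in $P$. But $Q^\partial c$ is the right variational derivative of $S^\partial$ with respect to $P$. Euler's formula therefore determines all terms of $S^\partial$ that contain $P$.

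The remaining term is linear in the ghosts of ghost number $1$. Choose a test function $f$ such that $fP$ is even. Then
$$Q^\partial\!\int fP=-\int f\,\frac{\delta S^\partial}{\delta c},\qquad Q(fu^*)=f\,\frac{\delta S}{\delta u}.$$
Comparing at zero ghosts and antifields gives $\delta S^\partial/\delta c=-G$ there, where $G=\delta S_0/\delta u$ for $u=N,N^i,\psi_n,A_t$. These are the Hamiltonian, momentum, supersymmetry and Gauss constraints. Thus
$$\boxed{\,S^\partial=\int_\Sigma\Big(-c\,G+(Qc)_0\,P+\tfrac12(Qc)_1\,P\Big)\,}\tag{12}$$
where the first term runs over the ghosts of ghost number $1$. This proves part 2.

### Step 4: the resolution

The boundary Koszul–Tate differential is $Q^\partial$ at $c=0$. It kills $q,\pi,\zeta'$ and sends the momenta of ghost number $-1$ to $\pm G$. So its degree-zero homology is the algebra of local functions modulo the constraints and their derivatives.

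Every boundary generator other than undifferentiated $q$ has positive weight. The argument of Lemma 3 therefore reduces acyclicity to exactness of the linear part. By (S1) and (9), that part is, up to invertible factors,
$$P_\perp\mapsto(\partial^i\partial^j-h^{ij}\partial^2)h_{ij},\qquad P_i\mapsto\partial_j\pi^{j}{}_{i},\qquad P_\epsilon\mapsto\gamma^{ij}\partial_i\psi_j,$$
$$P_{\mathcal A_1}\mapsto\operatorname{div}\pi_A,\qquad P_{\mathcal A_{k+1}}\mapsto\operatorname{div}P_{\mathcal A_k}.$$

The symbols of the first three maps are
$$y\mapsto(p^ip^j-p^2h^{ij})y,\qquad y\mapsto p_{(i}y_{j)},\qquad y\mapsto\gamma^{ij}p_iy.$$
They are injective on polynomials because $\dim\Sigma\ge2$. The other maps form the Koszul complex $p\wedge$ on $\Sigma$. Exactness is needed only in form degrees at most $n-2<\dim\Sigma$, where it holds. This proves part 3. ∎

## 7. Relation to the first-order formalism

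Up to a total derivative, the Palatini–Cartan Lagrangian of [5] is its second-order Lagrangian plus a nondegenerate quadratic form in $\omega-\hat\omega$. Here $\hat\omega(e,\psi)$ solves the torsion equation.

In a chart, write $e=O\,e(g)$ with $O$ Lorentz-valued. Let $w$ be $|\det e|^{1/2}$ times the components of $\omega-\hat\omega$ in the frame $e(g)$. The quadratic form is then $\frac12\mathsf H(w,w)$, with $\mathsf H$ constant.

Introduce a Lorentz ghost $l$, and put $s'O=lO$ and $s'l=\frac12[l,l]$. Then
$$S+\tfrac12\int\mathsf H(w,w)+\langle s'\rangle$$
is a proper solution of the master equation, because its three summands are proper solutions in disjoint sets of variables. Returning to $(e,\omega,\psi)$ is an invertible local change of fields, whose lift is linear in the antifields. In each chart this recovers the existence of a rank-two first-order BV action, which is the conclusion of [5].

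Changes of variables that involve derivatives can alter the boundary one-form. Theorem B concerns the action (2), so it is consistent with the obstructions found in [9,11] for the standard Palatini–Cartan BV actions.
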